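\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sequential convergence for the mass-critical NLS]{A short proof of sequential convergence to the ground state for the one dimensional, mass-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dodson's theorem that a non-scattering solution of the focusing quintic NLS on the line, with mass at or slightly above that of the ground state, converges to the ground state along a sequence of times, modulo symmetries. Scattering below the ground state is not assumed, and follows from the same argument.
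\end{abstract}
\maketitle

\section{Introduction}
The focusing, mass-critical nonlinear Schr\"odinger equation (NLS) on the line is
\begin{equation}\label{nls}
iu_t+u_{xx}+F(u)=0,\qquad F(u)=|u|^4u,\qquad u(0)=u_0\in L^2(\R).
\end{equation}
It conserves the mass $M(u)=\|u\|_2^2$. Let $G$ be the group of unitary maps
\begin{equation}\label{group}
gf(x)=\lambda^{1/2}e^{i\gamma}e^{ix\xi}f(\lambda x+x_0),\qquad \lambda>0,\quad \gamma,\xi,x_0\in\R.
\end{equation}
We call $\lambda$ the scale and $\xi$ the frequency of $g$. If $u$ is a solution, then the solution with data $gu_0$ is $g_tu(\lambda^2t)$, where $g_t\in G$ has the same scale and frequency as $g$. The two solutions have the same $L^6_{t,x}$ norm. The function $\bar u(-t)$ is a solution as well.

We use the standard local theory \cite{CW,TVZ}. Each $u_0\in L^2$ has a unique maximal solution in $C_tL^2_x\cap L^6_{t,\mathrm{loc}}L^6_x$, with lifespan $(T^-(u),T^+(u))$. On compact subintervals it depends continuously on $u_0$ in these norms. If $u_0\in H^1$, then $u$ stays in $H^1$ and conserves the energy
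\[
E(u)=\frac12\int|u_x|^2-\frac16\int|u|^6 .
\]

\begin{definition}[Scattering]
A solution scatters forward if $T^+(u)=\infty$ and $e^{-it\partial_x^2}u(t)$ has a limit in $L^2$ as $t\to\infty$. Otherwise it blows up forward. The backward notions are analogous.
\end{definition}

Forward scattering is equivalent to $u\in L^6([0,T^+(u))\times\R)$, and solutions of small mass scatter. The ground state $Q(x)=3^{1/4}\cosh(2x)^{-1/2}$ gives a solution $e^{it}Q$ that does not. By the sharp Gagliardo--Nirenberg inequality and its equality case \cite{W83,W86}, for $0\ne f\in H^1$,
\begin{equation}\label{GN}
E(f)\le0\quad\Longrightarrow\quad M(f)\ge M(Q),\ \text{ with equality only if } f\in GQ .
\end{equation}

Dodson \cite{D15} proved scattering for $M(u)<M(Q)$. Fan \cite{Fan} proved that symmetric non-scattering solutions with mass at or just above $M(Q)$ approach $Q$ along a sequence of times. Dodson \cite{D20} removed the symmetry assumption on the line, with the following two theorems.

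\begin{theorem}\label{t1}
Let $u$ be a solution of \eqref{nls} with $\|u_0\|_2=\|Q\|_2$ that does not scatter forward. Then $g_nu(t_n)\to Q$ in $L^2$ for some $t_n\nearrow T^+(u)$ and $g_n\in G$.
\end{theorem}

\begin{theorem}\label{t2}
There is $\alpha>0$ with the following property. If $\|Q\|_2<\|u_0\|_2\le\|Q\|_2+\alpha$ and $u$ does not scatter forward, then $g_nu(t_n)\rightharpoonup Q$ weakly in $L^2$ for some $t_n\nearrow T^+(u)$ and $g_n\in G$.
\end{theorem}

Higher dimensions are treated by the same method in \cite{D21a}. Sequential convergence is the starting point for the classification of threshold solutions in \cite{D21b}.

The proof in \cite{D20} imports most of \cite{D15,D16}: the scattering theorem, the long time Strichartz estimates in $U^2$ and $V^2$ spaces, the resulting regularity and truncation error bounds, and an iterative smoothing algorithm. We use none of these results. Beyond the facts above, we quote the Strichartz estimates, the Christ--Kiselev lemma and the profile decomposition. For Theorem \ref{t2} we also quote the $H^1$ blowup theorem of Merle and Rapha\"el, as \cite{Fan,D20} do.

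There are three simplifications. First, the long time Strichartz estimate is proved in a weighted Lebesgue norm, whose weight is a local average of $|u|^2$, using only the local conservation of mass. One commutator bound serves both this estimate and the Morawetz estimate. Second, the Morawetz identity is written in a Galilean invariant form, so that one compactness lemma replaces the spatial cutoffs and local Galilean transformations of \cite{D20}. Third, a max-min formula replaces the smoothing algorithm.

The overall plan is Dodson's \cite{D15,D16,D20}. This includes the induction on frequency, the division into two cases, and the truncated interaction Morawetz quantity with a slowly varying scale. Minimizing the mass among weak limits follows \cite{Fan,TVZ}. Bilinear estimates from interaction functionals go back to \cite{CGT,PV}, and appear in frequency localized form in \cite{D16,IT}. Passing from a smoothing estimate to a Strichartz estimate by the Christ--Kiselev lemma is a known device; see \cite{RS}. For the Hartree equation near its ground state, local smoothing drives an induction on frequency in \cite{MMZ}.

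\section{A preliminary reduction}
Let $m_c$ be the infimum of the masses of solutions that blow up. By time reversal it does not matter in which direction. We have $0<m_c\le M(Q)$. We set $\|u\|_{L^6(I\times\R)}=\infty$ if $u$ is not defined on all of $I$.

We recall the nonlinear profile decomposition \cite{BV,CK,Ker,TVZ}; see also \cite[Section 2]{Fan}. Let $u_n$ be solutions with $M(u_n)\le m$. Along a subsequence there are solutions $v^j$ (possibly zero), elements $g^j_n\in G$ and times $s_n^j$ with the following properties. Here $v_n^j$ is the solution with data $g_n^jv^j(s_n^j)$.
\begin{enumerate}
\item[(P1)] $\sum_jM(v^j)\le m$.
\item[(P2)] For each $j$, either $s^j_n=0$ and $(g_n^j)^{-1}u_n(0)\rightharpoonup v^j(0)$, or $s_n^j\to\pm\infty$ and $v^j$ scatters in that direction.
\item[(P3)] Let $I\ni0$ be an interval. If $\limsup_n\|v_n^j\|_{L^6(I\times\R)}<\infty$ for every $j$, then the same holds for $u_n$, and $\lim_{J\to\infty}\limsup_n\|u_n-\sum_{j\le J}v_n^j\|_{L^6(I\times\R)}=0$.
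\item[(P4)] If $u_n(0)$ converges weakly, one may take $g_n^1=\mathrm{Id}$ and $s_n^1=0$. By the orthogonality of the parameters, $v_n^j\rightharpoonup0$ in $L^6(\R^2)$ for each $j\ge2$ with $v^j\in L^6(\R^2)$.
\end{enumerate}

\begin{lemma}\label{weak}
Let $M(u_n)\le m<2m_c$. The following hold along subsequences.
\begin{enumerate}
\item[(a)] Suppose the $L^6$ norms of $u_n$ on $t\ge0$ and on $t\le0$ both tend to infinity. Then $g_nu_n(0)\rightharpoonup v(0)$ for some $g_n\in G$ and some $v$ that blows up in both directions.
\item[(b)] Suppose $u_n(0)\rightharpoonup v(0)$, where $v$ blows up. Let $I\ni0$ be a compact interval in the lifespan of $v$. Then $u_n$ is bounded in $L^6(I\times\R)$, and $u_n(t)\rightharpoonup v(t)$ for $t\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P1), all profiles but at most one, say $v^1$, have mass below $m_c$ and so lie in $L^6(\R^2)$. In case (a), (P3) shows that the norms of $v_n^1$ are unbounded on both half lines. By (P2), $s_n^1=0$ and $v^1$ blows up in both directions.

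In case (b), take $v^1=v$. By (P3) and (P4), $u_n\rightharpoonup v$ in $L^6(I\times\R)$. For $\psi\in C_c^\infty(\R)$, the equation bounds $\frac{d}{dt}\langle u_n(t),\psi\rangle$ in $L^{6/5}(I)$. So these functions are equicontinuous, and converge to $\langle v(t),\psi\rangle$ at every $t$.
\end{proof}

\begin{definition}
A nonempty set $\A\subset L^2\setminus\{0\}$ is almost periodic if it is invariant under $G$ and under the flow in both time directions, and every sequence in $\A$ has a subsequence $f_n$ such that $g_nf_n$ converges in $L^2$ to an element of $\A$ for some $g_n\in G$.
\end{definition}

Let $\Omega(u)$ be the set of weak limits of sequences $g_nu(t_n)$ with $g_n\in G$ and $t_n\nearrow T^+(u)$. It is invariant under $G$. It is weakly closed, since the weak topology is metrizable on bounded sets.

\begin{lemma}\label{omega}
If $u$ blows up forward and $M(u)<2m_c$, then $\Omega(u)$ contains an almost periodic set.
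\end{lemma}

\begin{proof}
Let $\mathcal B$ consist of the elements of $\Omega(u)$ whose solutions blow up in both directions. It is nonempty, by Lemma \ref{weak}(a) applied to $u(t_n+\cdot)$. Suppose $g_nu(t_n)\rightharpoonup v(0)\in\mathcal B$, and let $t$ be in the lifespan of $v$. Lemma \ref{weak}(b) gives $g_n'u(t_n')\rightharpoonup v(t)$, where the $L^6$ norm of $u$ between $t_n$ and $t_n'$ is bounded. Since $u$ blows up forward, $t_n'\to T^+(u)$. Thus $\mathcal B$ is invariant under the flow.

Let $m_*=\inf_{\mathcal B}M\ge m_c$, and take any $f_n\in\mathcal B$ with $M(f_n)\to m_*$. By Lemma \ref{weak}(a) and the closedness of $\Omega(u)$, we have $g_nf_n\rightharpoonup f\in\mathcal B$ along a subsequence. Since $M(f)\ge m_*$, the convergence is strong. Hence $\{f\in\mathcal B:M(f)=m_*\}$ is almost periodic.
\end{proof}

\begin{theorem}\label{rigid}
Every almost periodic set contains a function $f\in H^1$ with $E(f)\le0$.
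\end{theorem}

\begin{proof}[Proof of Theorem \ref{t1}, assuming Theorem \ref{rigid}]
If $u$ blows up forward and $M(u)<2m_c$, then $\Omega(u)$ contains a nonzero $f\in H^1$ with $E(f)\le0$. By \eqref{GN}, $M(Q)\le M(f)\le M(u)$. Taking $M(u)$ close to $m_c$ shows that $m_c=M(Q)$, which is the scattering theorem of \cite{D15} on the line.

The argument therefore applies when $M(u)=M(Q)$. In that case \eqref{GN} gives $f\in GQ$, so $Q\in\Omega(u)$. The convergence to $Q$ is strong because the norms agree.
\end{proof}

To prove Theorem \ref{rigid}, fix an almost periodic set $\A$. We first choose a convenient solution in it, as in \cite{KTV}. For $f\neq0$ define $N(f)>0$ by
\[
\iint e^{-N(f)|x-y|}|f(x)|^2|f(y)|^2\,dx\,dy=\tfrac12M(f)^2 .
\]
This is continuous in $f$, and $N(gf)=\lambda N(f)$ for $g$ as in \eqref{group}. Let $\A_0$ be the set of $f\in\A$ for which $N(f)=1$ and $0$ is a median of both $|f|^2$ and $|\hat f|^2$. Then $\A=G\A_0$. Also $\A_0$ is compact. Indeed, if $f_n\in\A_0$ and $g_nf_n\to f\in\A$, then $N(g_nf_n)\to N(f)$ and the medians stay bounded, so a subsequence of $g_n$ converges in $G$.

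We may assume that some solution $u$ in $\A$ satisfies
\begin{equation}\label{Nle1}
N(u(t))\le1\qquad\text{for }0\le t<T^+(u).
\end{equation}
To see this, take any solution $v$ in $\A$. If $N(v(t))$ is bounded for $t\ge0$, rescale $v$. If not, choose $s_n\nearrow T^+(v)$ with $N(v(s_n))=\max_{[0,s_n]}N(v)\to\infty$, and $g_n\in G$ with $g_nv(s_n)\in\A_0$. The solution with data $g_nv(s_n)$ has $N\le1$ on $[-s_nN(v(s_n))^2,0]$. A subsequential limit of these data has a solution with $N\le1$ at all negative times. Now reverse time and replace $\A$ by its complex conjugate, which does not affect Theorem \ref{rigid}.

Let $\tau>0$ be small; it will be fixed in the proof of Theorem \ref{lts}. Solutions with data in $\A_0$ exist on $[0,\tau]$, and their values there form a compact set $\A_1\subset\A$. Their $L^6([0,\tau]\times\R)$ norms tend to zero uniformly as $\tau\to0$. Define
\[
t_0=0,\qquad N_j=N(u(t_j)),\qquad t_{j+1}=t_j+\tau N_j^{-2},
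\]
and let $\xi_j$ be a median of $|\hat u(t_j)|^2$. A Galilean transformation makes $\xi_0=0$. We call $[t_j,t_{j+1}]$ the $j$th step. On it, $u(t)\in g\A_1$ for some $g\in G$ with scale $N_j$ and frequency $\xi_j$. By the compactness of $\A_1$,
\begin{equation}\label{steps}
C_1^{-1}N_j\le N_{j+1}\le C_1N_j,\qquad |\xi_{j+1}-\xi_j|\le C_1N_j .
\end{equation}

\section{A long time Strichartz estimate}
Let $P_{\le K}$ have symbol $\varphi(\xi/K)$, where $0\le\varphi\le1$ is smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Write $P_{>K}=1-P_{\le K}$, $u_{\le K}=P_{\le K}u$ and $u_{>K}=P_{>K}u$. The spectrum of a function is the support of its Fourier transform in $x$. Set
\[
k(x)=3\int_0^1(1-\xi)^2\cos(x\xi)\,d\xi=\frac{6(x-\sin x)}{x^3},\qquad a(x)=\int_0^xk .
\]
Then $k$ is even, $0<k\le k(0)=1$, $k\sim\langle x\rangle^{-2}$, $|k'|\lesssim k$, $|k''|\le1$ and $\hat k\ge0$. The function $a$ is odd and bounded. Both have spectrum in $[-1,1]$.

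For a solution $u$ on a compact interval $I$, define
\[
W_K=Kk(K\cdot)*|u|^2,\qquad \|f\|_{X_K}=\|f\|_{L^6(I\times\R)}+\|W_Kf\|_{L^2(I\times\R)} .
\]
Comparable values of $K$ give equivalent norms. Since $W_K(x+s)\lesssim\langle Ks\rangle^2W_K(x)$, convolution with a Schwartz kernel at scale $1/K$ is bounded on $X_K$. The operators $P_{\le R}$, $R\ge K$, are uniformly bounded for the same reason. H\"older's inequality gives
\begin{equation}\label{crude}
\|f\|_{X_K}\lesssim(1+\|u\|_{L^6}^2)\|f\|_{L^6}.
\end{equation}

In the next two lemmas, constants depend only on an upper bound for $M(u)$, and in particular not on $I$. We write
\[
z=\|u_{>K}\|_{X_K},\qquad w=u_{\le16K},\qquad \cN=iw_t+w_{xx}+F(w)=F(w)-P_{\le16K}F(u).
\]

\begin{lemma}\label{comm}
Suppose $z\le1$. If $b(t,x)$ is bounded and has spectrum in $[-K,K]$, then
\[
\Big|\int_I\int b\,\partial_x^r\bar w\,\cN\,dx\,dt\Big|\lesssim K^r\|b\|_{L^\infty}z^2,\qquad r=0,1.
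\]
\end{lemma}

\begin{proof}
Rescale to $K=1$ and drop the subscript. Put $l=u_{\le1}$, $h=u_{>1}$ and $P=P_{\le16}$, so that $w=l+Ph$. By Cauchy--Schwarz, $|l|^2+|l_x|^2\lesssim W$. Hence
\begin{equation}\label{point}
|F(l+f)-F(l)|\lesssim W^2|f|+|f|^5,
\end{equation}
and if $\|f\|_X\lesssim z$, H\"older's inequality gives
\begin{equation}\label{dual}
\iint|\psi|\,|F(l+f)-F(l)|\lesssim z\|\psi\|_X .
\end{equation}
Since $F(l)$ has spectrum in $[-10,10]$,
\[
\cN=[F(l+Ph)-F(l)]-P[F(l+h)-F(l)].
\]
So \eqref{dual} bounds the contribution of $\partial_x^rP\bar h$ by $\|b\|_{L^\infty}z^2$.

The remaining factor $b\,\partial_x^r\bar l$ has spectrum in $[-3,3]$. Against it we may replace $\cN$ by $F(w)-F(u)$. With $q=u_{>16}$ and $H=|Ph|+|q|$, we have $\|H\|_X\lesssim z$ and
\[
F(u)-F(w)=3|l|^4q+2|l|^2l^2\bar q+O\big(H^2(|l|+H)^3\big).
\]
The first two terms have spectrum in $|\xi|\ge8$ and contribute nothing. The last contributes at most a constant times $\|b\|_{L^\infty}\iint(W^2H^2+H^6)\lesssim\|b\|_{L^\infty}z^2$.
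\end{proof}

\begin{lemma}\label{onestep}
Suppose $z\le1$, and let $\kappa=\|W_K/K\|_{L^\infty(I\times\R)}^{1/2}+z^2$. Then
\[
\|u_{>64K}\|_{X_{64K}}+\|u_{>64K}\|_{L^\infty_tL^2_x}\le C_0\Big(\inf_{t\in I}\|u_{>64K}(t)\|_2+\kappa z\Big).
\]
\end{lemma}

\begin{proof}
Again take $K=1$, and note that $\kappa\lesssim1$.

\emph{A smoothing estimate.} Let $iv_t+v_{xx}=\Phi$, where $v$ has bounded spectrum contained in $[64,\infty)$ or in $(-\infty,-64]$. Put $\beta=a*|w|^2$. We claim that
\begin{equation}\label{smooth}
\|Wv\|_{L^2}^2\lesssim\kappa^2\Big(\|v\|_{L^\infty_tL^2_x}^2+\|v\|_{L^6}^2+\Big|\iint\beta\bar v\Phi\Big|\Big).
\end{equation}
Consider
\[
\Gamma(t)=\iint a(x-y)|v(t,x)|^2|w(t,y)|^2\,dx\,dy,\qquad |\Gamma(t)|\lesssim\|v(t)\|_2^2 .
\]
We have $\partial_t|v|^2=-2\partial_x\im(\bar vv_x)+2\im(\bar v\Phi)$, and the same identity holds for $w$ with $\cN$ in place of $\Phi$. With $\zeta_s(x)=v(x)\bar w(x-s)$, this gives
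\[
\tfrac12\Gamma'=\int k(s)\int\im(\bar\zeta_s\partial_x\zeta_s)\,dx\,ds+\int\beta\im(\bar v\Phi)\,dx-\int(a*|v|^2)\im(\bar w\cN)\,dx .
\]
The spectrum of $\zeta_s$ lies in $[32,\infty)$, or in $(-\infty,-32]$. By Plancherel's theorem the first term has a fixed sign, and its modulus is at least $32\int(k*|w|^2)|v|^2\,dx$. Integrate in time, and apply Lemma \ref{comm} to the last term. We get
\[
\iint(k*|w|^2)|v|^2\lesssim\|v\|_{L^\infty_tL^2_x}^2+\Big|\iint\beta\bar v\Phi\Big| .
\]
Next, $W\le2k*|w|^2+2k*|u_{>16}|^2$ implies
\[
W^2\lesssim\|W\|_{L^\infty}\,k*|w|^2+(k*|u_{>16}|^2)^2 .
\]
Since $\|k*|u_{>16}|^2\|_{L^3}\lesssim z^2$, H\"older's inequality gives \eqref{smooth}.

\emph{The unweighted norms.} Apply \eqref{smooth} to free waves, splitting into positive and negative frequencies. By the Strichartz estimate and density,
\[
\|We^{it\partial_x^2}P_{>64}f\|_{L^2(I\times\R)}\lesssim\kappa\|f\|_2 .
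\]
By duality, for every subinterval $I'\subset I$,
\begin{equation}\label{adj}
\Big\|\int_{I'}e^{-is\partial_x^2}P_{>64}(W\Psi)(s)\,ds\Big\|_2\lesssim\kappa\|\Psi\|_{L^2(I\times\R)} .
\end{equation}
The Christ--Kiselev lemma \cite{ChK} says that an integral operator bounded from $L^p_t$ to $L^q_t$, with $p<q$ and values in Banach spaces, keeps its bound up to a constant when the kernel is restricted to $s<t$ or to $s>t$. Together with \eqref{adj} and the Strichartz estimate, it bounds the Duhamel integral of $P_{>64}(W\Psi)$ in $L^6\cap L^\infty_tL^2_x$ by $C\kappa\|\Psi\|_{L^2}$.

Now $v=u_{>64}$ solves $iv_t+v_{xx}=\Phi$ with $\Phi=-P_{>64}[F(u)-F(l)]$. By \eqref{point}, $F(u)-F(l)=W\Psi+\Psi'$ with $\|\Psi\|_{L^2}\lesssim z$ and $\|\Psi'\|_{L^{6/5}}\lesssim z^5\le\kappa z$. Duhamel's formula, started at any time in $I$, yields
\begin{equation}\label{unw}
Y:=\|v\|_{L^\infty_tL^2_x}+\|v\|_{L^6}\lesssim\inf_{t\in I}\|v(t)\|_2+\kappa z .
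\end{equation}

\emph{The weighted norm.} Let $v^\pm$ and $\Phi^\pm$ be the positive and negative frequency parts of $v$ and $\Phi$. By the M.~Riesz theorem $\|v^\pm\|_{L^6}\lesssim Y$, so $\|v^\pm\|_X$ is finite by \eqref{crude}. The function $\beta$ is real, bounded, and has spectrum in $[-1,1]$. So $\beta v^\pm$ has frequencies of one sign only, and \eqref{dual} gives
\[
\Big|\iint\beta\overline{v^\pm}\Phi^\pm\Big|=\Big|\iint\beta\overline{v^\pm}\Phi\Big|\lesssim z\|v^\pm\|_X .
\]
The same bound holds uniformly for $P_{\le R}v^\pm$ and $P_{\le R}\Phi^\pm$. Apply \eqref{smooth} to these and let $R\to\infty$. The result is
\[
\|Wv^\pm\|_{L^2}^2\lesssim\kappa^2\big(Y^2+zY+z\|Wv^\pm\|_{L^2}\big).
\]
Hence $\|Wv^\pm\|_{L^2}\lesssim Y+\kappa z$. With \eqref{unw}, this proves the lemma.
\end{proof}

We return to the solution $u$ of Section 2. From now on constants may depend on $\A$. By the compactness of $\A_1$ there is a function $\epsilon(r)\searrow0$ as $r\to\infty$ such that, on the $j$th step,
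\begin{equation}\label{conc}
\|\hat u(t)\|_{L^2(|\xi-\xi_j|\ge K)}+\|W_K(t)/K\|_\infty^{1/2}\le\epsilon(K/N_j)\qquad\text{for all }K>0 .
\end{equation}

\begin{theorem}\label{lts}
One can fix $\tau,\delta>0$, with $C_1\delta\le1/256$, so that the following holds. If $\sum_{j<J}N_j\le\delta K_0$ and $K=64^\nu K_0$ with $\nu\in\mathbb N$, then on $I=[0,t_J]$,
\[
\|u_{>K}\|_{X_K}+\|u_{>K}\|_{L^\infty_tL^2_x}\lesssim(K_0/K)^2+\inf_{t\in I}\|u_{>K_0}(t)\|_2 .
\]
The constant does not depend on $J$, $K_0$ or $\nu$.
\end{theorem}

\begin{proof}
A block is a union $I$ of consecutive steps in $[0,t_J]$. Its weight $\omega(I)$ is the sum of the corresponding $N_j$. Let $P^I_{>K}$ be $P_{>K}$ recentered at the frequency $\xi_j$ of the first step of $I$, and let $z_K(I)=\|P^I_{>K}u\|_{X_K}$, with the norm taken over $I$. By Galilean invariance, Lemma \ref{onestep} holds for these projections.

Let $\eta>0$ be small. By \eqref{crude}, we can fix $\tau$ so that $z_K(I)\le\eta$ for every single step $I$ and every $K$. We claim that, for $\delta$ small,
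\begin{equation}\label{claim}
\omega(I)\le\delta K\quad\Longrightarrow\quad z_K(I)\le\eta .
\end{equation}
This is vacuous if $\delta K<\min_{j<J}N_j$. So it suffices to deduce it for $K$ from the same statement for $K/256$.

Let $\omega(I)\le\delta K$. Repeatedly remove from $I$ the longest initial block of weight at most $\delta K/256$, or a single step if there is no such block. Two consecutive pieces together weigh more than $\delta K/256$, so there are at most $512$ pieces. Each piece $I'$ has $z_{K/256}(I')\le\eta$. By \eqref{steps}, the $\xi_j$ in $I$ differ by at most $C_1\delta K\le K/256$. Therefore $P^I_{>K/64}=P^I_{>K/64}P^{I'}_{>K/256}$. Summing over the pieces gives
\[
z_{K/64}(I)\le C_2\eta,
\]
with an absolute constant $C_2\ge1$.

By \eqref{conc}, both $\|P^I_{>K}u(t)\|_2$ and $\|64W_{K/64}(t)/K\|_\infty^{1/2}$ are at most $\epsilon_0=\epsilon(1/(64\delta))$ on $I$. Choose first $\eta$, which fixes $\tau$, $C_1$ and $\epsilon(\cdot)$, and then $\delta$, so that
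\[
C_2\eta\le1,\qquad C_0(\epsilon_0+C_2^2\eta^2)\le64^{-2}C_2^{-1},\qquad C_0\epsilon_0\le\eta/2 .
\]
Lemma \ref{onestep} at frequency $K/64$ then gives
\begin{equation}\label{rec}
z_K(I)+\sup_{t\in I}\|P^I_{>K}u(t)\|_2\le C_0\inf_{t\in I}\|P^I_{>K}u(t)\|_2+64^{-2}C_2^{-1}z_{K/64}(I)\le\eta .
\end{equation}
This proves \eqref{claim}, and shows that \eqref{rec} holds whenever $\omega(I)\le\delta K$. Finally take $I=[0,t_J]$ and iterate \eqref{rec} along $K=64K_0,64^2K_0,\dots$, using $\|u_{>K}(t)\|_2\le\|u_{>K_0}(t)\|_2$.
\end{proof}

\section{Proof of Theorem \ref{rigid} when $\sum N_j<\infty$}
Take $K_0=\delta^{-1}\sum_{j\ge0}N_j$. By \eqref{steps}, $|\xi_j|\le K_0/256$ and $\xi_j$ converges to some $\xi_*$. Since $N_j\to0$, \eqref{conc} shows that
\begin{equation}\label{collapse}
\|\hat u(t_j)\|_{L^2(|\xi-\xi_*|\ge r)}\to0\qquad\text{for every }r>0 .
\end{equation}
In particular $\|u_{>K_0}(t_j)\|_2\to0$. Letting $J\to\infty$ in Theorem \ref{lts} gives
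\[
\sup_j\|u_{>K}(t_j)\|_2\lesssim(K_0/K)^2,\qquad K=64^\nu K_0 .
\]
So $u(t_j)$ is bounded in $H^{3/2}$, and \eqref{collapse} improves to $\|(\partial_x-i\xi_*)u(t_j)\|_2\to0$. The function $f=e^{-ix\xi_*}u(0)$ lies in $\A\cap H^1$, and conservation of energy gives
\[
E(f)=E(e^{-ix\xi_*}u(t_j))\le\tfrac12\|(\partial_x-i\xi_*)u(t_j)\|_2^2\to0 .
\]
Thus $E(f)\le0$. \qed

\section{Proof of Theorem \ref{rigid} when $\sum N_j=\infty$}
Suppose, for a contradiction, that $E>0$ on $\A\cap H^1$. For $w\in H^1$ and $\lambda\ge0$, write $\rho=|w|^2$, $p=\im(\bar ww_x)$ and $k_\lambda=k(\lambda(x-y))$. Define
\[
D_\lambda(w)=\iint k_\lambda\,|w_x(x)w(y)-w(x)w_x(y)|^2\,dx\,dy,\qquad V_\lambda(w)=\frac23\iint k_\lambda\,\rho(x)^3\rho(y)\,dx\,dy .
\]
Both are unchanged when $w$ is translated or multiplied by $e^{ix\xi}$. Expanding the square,
\begin{equation}\label{expand}
D_\lambda(w)=\iint k_\lambda\Big[2|w_x(x)|^2\rho(y)-2p(x)p(y)-\tfrac12\rho_x(x)\rho_x(y)\Big]dx\,dy .
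\end{equation}
In particular,
\begin{equation}\label{energy}
D_0(w)-V_0(w)=4M(w)E(e^{-ix\xi}w),\qquad \xi=M(w)^{-1}\int p .
\end{equation}

\begin{lemma}\label{coer}
There is $c\in(0,1)$ such that, if $t$ is in the $j$th step, $w\in H^1$, $\|w-u(t)\|_2\le c$ and $0<\lambda\le cN_j$, then
\[
D_\lambda(w)-V_\lambda(w)\ge c\,\big(N_j^2+D_\lambda(w)\big).
\]
\end{lemma}

\begin{proof}
Suppose not. After applying elements of $G$, we find $\lambda_n\to0$ and $w_n\in H^1$, with $w_n\to f\in\A_1$ in $L^2$, such that $D_n=D_{\lambda_n}(w_n)$ and $V_n=V_{\lambda_n}(w_n)$ satisfy
\begin{equation}\label{fail}
D_n\le V_n+o(1)(1+D_n).
\end{equation}
Let $\theta_n=k(\lambda_n\cdot)*|w_n|^2$, so that $V_n=\frac23\int\theta_n|w_n|^6$. These weights are uniformly bounded, tend pointwise to $M(f)$, and satisfy $|\theta_n'|\lesssim\theta_n$.

The integrand of $D_\lambda(w)$ is $k_\lambda|(\partial_x-\partial_y)(w(x)w(y))|^2$, so $D_\lambda(|w|)\le D_\lambda(w)$. Apply \eqref{expand} to $|w_n|$ and integrate by parts in its last term. This gives
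\[
2\int\theta_n\big(\partial_x|w_n|\big)^2\le D_n+O(\lambda_n^2).
\]
As in \cite{M01,D20}, we bound $\|\theta_n^{1/2}\psi^2\|_\infty$ by the integral of the modulus of its derivative, and obtain for real $\psi\in H^1$
\[
\int\theta_n\psi^6\le\|\theta_n^{1/2}\psi^2\|_\infty^2\|\psi\|_2^2\lesssim\|\psi\|_2^4\Big(\int\theta_n\psi_x^2+\|\psi\|_2^2\Big).
\]
With $\psi=|w_n|-\phi$ for a real $\phi\in H^1$, it follows that
\begin{equation}\label{split}
V_n^{1/6}\le\Big(\frac23\int\theta_n\phi^6\Big)^{1/6}+C\big\||w_n|-\phi\big\|_2^{2/3}\big(1+D_n+\|\phi\|_{H^1}^2\big)^{1/6}.
\end{equation}

Taking $\phi$ close to $|f|$ in $L^2$ gives $V_n\le\frac12D_n+O(1)$. So $D_n$ is bounded, by \eqref{fail}. Since $k_{\lambda_n}\to1$ locally uniformly, weak lower semicontinuity and Plancherel's theorem give
\[
D_0(f)=\iint(\xi-\xi')^2|\hat f(\xi)|^2|\hat f(\xi')|^2\,d\xi\,d\xi'\le\liminf D_n<\infty .
\]
By Fubini's theorem, $f\in H^1$. We may now take $\phi=|f|$ in \eqref{split}, which gives $\limsup V_n\le V_0(f)$. Then \eqref{fail} yields $D_0(f)\le V_0(f)$. By \eqref{energy}, an element $e^{-ix\xi}f$ of $\A\cap H^1$ has nonpositive energy, contrary to our assumption.
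\end{proof}

Next we choose a scale that varies less than $N_j$ does. Let $\Lambda\le J$ be positive integers. A window is a set of $\Lambda$ consecutive integers in $[0,J]$. For $0\le j\le J$, put
\[
L_j=\max_{\text{windows }B\ni j}\ \min_{m\in B}N_m .
\]

\begin{lemma}\label{scale}
We have $C_1^{-\Lambda}N_j\le L_j\le N_j$. If $L_j\ne L_{j+1}$, then both lie in $[N_j/C_1,C_1N_j]$. Finally,
\[
\sum_{j<J}|L_{j+1}-L_j|\le\frac2\Lambda\sum_{j\le J}L_j .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{steps}. Suppose $L_j>L_{j+1}$. An optimal window for $j$ must end at $j$. Shifting it by one shows that $L_{j+1}\ge\min(L_j,N_{j+1})$. Hence $N_{j+1}=L_{j+1}<L_j\le N_j$. The case $L_j<L_{j+1}$ is symmetric, and the second claim follows from \eqref{steps}.

For $s>0$, the set $\{j:L_j>s\}$ is a union of windows. So at most $\frac2\Lambda\#\{j:L_j>s\}$ pairs $(j,j+1)$ have exactly one member in it. Integrating in $s$ gives the last claim.
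\end{proof}

Let $\lambda(t_j)=cL_j/C_1$, with $\lambda$ linear on each step. On the $j$th step $\lambda\le cN_j$, and Lemma \ref{scale} gives
\begin{equation}\label{lam}
\int_{t_j}^{t_{j+1}}\lambda N_j^2\,dt\sim L_j+L_{j+1},\qquad \int_{t_j}^{t_{j+1}}\frac{(\lambda')^2}{\lambda^3}\,dt\lesssim|L_{j+1}-L_j|,
\end{equation}
with constants independent of $\Lambda$ and $J$.

Put $K_0=\delta^{-1}\sum_{j<J}N_j$ and $K=64^\nu K_0$. We will let $J\to\infty$ with $\Lambda$ and $\nu$ fixed, so that $K_0\to\infty$. By Theorem \ref{lts}, on $[0,t_J]$,
\begin{equation}\label{small}
\|u_{>K}\|_{X_K}+\|u_{>K}\|_{L^\infty_tL^2_x}\lesssim64^{-2\nu}+o(1).
\end{equation}
For large $\nu$ and $J$, Lemmas \ref{comm} and \ref{coer} therefore apply to $w=u_{\le16K}$. Define the interaction Morawetz quantity
\[
\cM(t)=\iint a\big(\lambda(t)(x-y)\big)\,p(t,x)\,\rho(t,y)\,dx\,dy .
\]
Since $a$ is odd, $p$ may be replaced here by $p-\xi_j\rho$. Using $|\xi_j|\le K$, \eqref{Nle1} and \eqref{conc}, we get for $j\le J$
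\begin{equation}\label{bdry}
|\cM(t_j)|\lesssim\|(\partial_x-i\xi_j)w(t_j)\|_2\lesssim K^{1/2}+K\epsilon(K^{1/2})=o(K).
\end{equation}

The equation for $w$ gives
\begin{align*}
\rho_t&=-2p_x+2\im(\bar w\cN),\\
p_t&=-\partial_x\big(2|w_x|^2-\tfrac12\rho_{xx}-\tfrac23\rho^3\big)+2\re(\bar w_x\cN)-\partial_x\re(\bar w\cN).
\end{align*}
Integrating by parts and using \eqref{expand},
\begin{equation}\label{mor}
\begin{split}
\cM'={}&\lambda\big(D_\lambda(w)-V_\lambda(w)\big)+\lambda\iint k_\lambda\,\rho_x(x)\rho_x(y)\,dx\,dy\\
&+\lambda'\iint(x-y)k_\lambda\,p(x)\rho(y)\,dx\,dy+\mathcal E .
\end{split}
\end{equation}
Here, with $b_1=a(\lambda\cdot)*\rho$ and $b_2=a(\lambda\cdot)*p$,
\[
\mathcal E=\int\big[2b_1\re(\bar w_x\cN)+\partial_xb_1\re(\bar w\cN)-2b_2\im(\bar w\cN)\big]dx .
\]
The functions $b_1,b_2$ have spectrum in $[-\lambda,\lambda]\subset[-K,K]$, and $K|b_1|+|\partial_xb_1|+|b_2|\lesssim K$. By Lemma \ref{comm} and \eqref{small},
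\begin{equation}\label{err}
\Big|\int_0^{t_J}\mathcal E\,dt\Big|\lesssim K\big(64^{-4\nu}+o(1)\big).
\end{equation}

The second term in \eqref{mor} is nonnegative because $\hat k\ge0$. In the third, antisymmetry lets us replace $p(x)\rho(y)$ by
\[
\tfrac12\big(p(x)\rho(y)-\rho(x)p(y)\big)=\tfrac12\im\Big[\bar w(x)\bar w(y)\big(w_x(x)w(y)-w(x)w_x(y)\big)\Big].
\]
Since $(x-y)^2k_\lambda\lesssim\lambda^{-2}$, Cauchy--Schwarz bounds the modulus of this term by
\[
C\frac{|\lambda'|}{\lambda}D_\lambda(w)^{1/2}\le c\lambda D_\lambda(w)+C'\frac{(\lambda')^2}{\lambda^3}.
\]
So by Lemma \ref{coer}, on the $j$th step,
\[
\cM'\ge c\lambda N_j^2-C'(\lambda')^2\lambda^{-3}+\mathcal E .
\]
Integrate over $[0,t_J]$. By \eqref{lam} and Lemma \ref{scale}, the first two terms contribute at least $(c''-C''/\Lambda)\sum_{j\le J}L_j$, where $c'',C''>0$ are independent of $\Lambda$, $\nu$ and $J$. Fix $\Lambda\ge2C''/c''$. Then this contribution is at least $c_*K_0$, where $c_*=\frac12c''C_1^{-\Lambda}\delta$. By \eqref{bdry} and \eqref{err},
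\[
c_*K_0\lesssim K\big(64^{-4\nu}+o(1)\big).
\]
Dividing by $K_0$ and letting $J\to\infty$ gives $c_*\lesssim64^{-3\nu}$. This is false for large $\nu$. Theorem \ref{rigid} is proved, and with it Theorem \ref{t1}. \qed

\section{Proof of Theorem \ref{t2}}
We use the following result on finite energy solutions, due to Merle and Rapha\"el \cite{MR03,MR04,MR05,MR06}. It is contained in the summary of their work in \cite[Theorem 3.1]{Fan}.

\begin{theorem}\label{MR}
There is $\alpha>0$ with the following property. Let $v$ solve \eqref{nls} with $v(0)\in H^1$, $E(v)\le0$ and $\|Q\|_2<\|v\|_2\le\|Q\|_2+\alpha$. Then $v$ blows up at a finite time $T$, and there are $g(t)\in G$ such that $g(t)v(t)\rightharpoonup Q$ in $L^2$ as $t\to T$.
\end{theorem}

Decrease $\alpha$ so that $(\|Q\|_2+\alpha)^2<2M(Q)=2m_c$, and let $u$ be as in Theorem \ref{t2}. By Lemma \ref{omega} and Theorem \ref{rigid}, $\Omega(u)$ contains an almost periodic set $\A$, which in turn contains some $f\in H^1$ with $E(f)\le0$. By \eqref{GN}, $M(Q)\le M(f)\le M(u)$.

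If $M(f)=M(Q)$, then $f\in GQ$. Otherwise Theorem \ref{MR} applies to the solution $v$ with data $f$, and $Q$ is a weak limit of the elements $g(t)v(t)$ of $\A$. Since $\Omega(u)$ is $G$-invariant and weakly closed, in both cases $Q\in\Omega(u)$. This is the assertion of Theorem \ref{t2}. \qed

\end{document}
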